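\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{geometry, amssymb, mathtools, hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ssp}{\mathrm{sp}}
\newcommand{\sso}{\mathrm{so}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xb}{\overline{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
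\newcommand{\ev}{\mathrm{ev}}

\title[Littlewood identities in any number of variables]{Littlewood identities for ninth variation characters in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goltsblat attached to a sequence of monic polynomials a ninth variation of the classical group characters of rank $n$. He proved Littlewood identities for it with $n$ dual variables, under an extra hypothesis in type D. We prove Littlewood identities of types A--D for every sequence and any number of dual variables. In types B, C, D we lift the characters to symmetric functions and compute the modification rules of the lifts. In a given rank every sequence has a lift obeying King's rule, but among these lifts only the classical one obeys it in two consecutive ranks. We also obtain unflagged Jacobi--Trudi identities for all sequences, and we show that Littlewood duality holds for the ninth variation.
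\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Write $\xb=x^{-1}$. For $m\le n$, the characters of $\mathrm{Sp}(2n)$ satisfy Littlewood's identity \cite{Lit}
\begin{equation}\label{eq:classical}
\sum_{\ell(\lambda)\le m}\ssp_\lambda(x_1,\dots,x_n)\,s_\lambda(u_1,\dots,u_m)
=\frac{\prod_{1\le i<j\le m}(1-u_iu_j)}{\prod_{i=1}^n\prod_{j=1}^m(1-x_iu_j)(1-\xb_iu_j)}.
\end{equation}
There are two classical ways to pass to arbitrary $m$. One can regard $\ssp_\lambda$ as a specialisation of a symmetric function, the universal character of Koike and Terada \cite{KT}. For $\ell(\lambda)>n$ it is then zero or a signed irreducible character, as prescribed by King's modification rule \cite{King}. Alternatively, one can sum over $\ell(\lambda)\le n$ and replace $s_\lambda$ by the numerator of the character of a unitary highest weight module, see Enright--Willenbring \cite{EW}. Sam, Snowden and Weyman \cite{SSW} relate the two descriptions homologically.

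Foley and King \cite{FK} deformed Weyl's character formulas by means of the factorial powers $(x|c)^k=(x-c_0)\dotsm(x-c_{k-1})$. Goltsblat \cite{Gol} allowed any sequence $\F=(f_k)_{k\ge0}$ of monic polynomials with $\deg f_k=k$, following the type A construction of Sergeev and Veselov \cite{SV}. He proved Littlewood identities for the resulting \emph{ninth variation characters} and deduced unflagged Jacobi--Trudi identities. These results are subject to three restrictions.
\begin{enumerate}
\item The number of dual variables equals the rank: $m=n$ in types C, B, D, and $p+q=n$ in type A, where there are two sets of dual variables.
\item In type D one needs $f_k(0)=0$ for all $k>0$.
\item The unflagged Jacobi--Trudi identities concern only factorial powers, with $c_0=0$ in type D.
\end{enumerate}

In type A, Molev's double Schur functions \cite{Mol} lift the factorial Schur polynomials and satisfy a Cauchy identity in infinitely many variables. Naprienko \cite{Nap} and Bump--Hardt--Scrimshaw \cite{BHS} treat further deformations, and Harnad and Lee \cite{HL} give Jacobi--Trudi formulas for arbitrary polynomial bases. In types C, B, D, the recent extensions of the Littlewood identities in \cite{JJLW,CM,Cai} concern undeformed characters. We know of no earlier result that removes (1) or (2) for a general sequence $\F$.

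\subsection{Results}
We remove all three restrictions, the third in types C, B, D. The main result consists of Theorem~\ref{thm:main} (types C, B, D) and Theorem~\ref{thm:A} (type A). For example, let $(\widehat f_k)$ be the sequence dual to $\F$, let $l_j=\lambda_j+n-j$, and let $m\ge n$. Then the right-hand side of \eqref{eq:classical} equals
\[
\sum_{\ell(\lambda)\le n}\ssp^\F_\lambda(x_1,\dots,x_n)\,
\frac{(u_1\dotsm u_m)^{m-n}}{\prod_{i<j}(u_i-u_j)}
\det\bigl[\widehat f_{l_1}(u_i),\dots,\widehat f_{l_n}(u_i),\;u_i^{-1},\;u_i^{-2}+1,\;u_i^{-3}+u_i,\dots\bigr]_{i=1}^m .
\]
The new ingredients cannot be avoided: Proposition~\ref{prop:sharp} finds the exact range in which the identities hold with the unmodified dual Schur functions.

The method is to extend $\F$ to a doubly infinite sequence of Laurent series. Each extension gives a lift of the characters to symmetric functions, and each lift satisfies a universal Littlewood identity (Theorem~\ref{thm:universal}). That identity is formal, and the real question is what the lifts become in rank $n$ when $\ell(\lambda)>n$. Theorem~\ref{thm:mod} answers it in terms of one matrix, which can be prescribed at will. So for every $\F$ there is a lift that vanishes on all long partitions, and another that obeys King's rule.

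These two lifts depend on the rank. The Foley--King characters also have a lift that does not, which is a counterpart of Molev's double Schur functions (Example~\ref{ex:double}). One would like independence of the rank and King's rule together. Theorem~\ref{thm:rigid} shows that, among our lifts, this happens only in the classical case. We construct lifts only in types C, B, D. In type A we work in finite rank.

Theorem~\ref{thm:JT} gives the unflagged Jacobi--Trudi identities for every $\F$. Finally, the closing remark of \cite{Gol} states that Littlewood duality fails for the ninth variation. This rests on misplaced shifts in the N\"agelsbach--Kostka identities printed there. We correct them and prove that the duality holds (Theorem~\ref{thm:NK}). Throughout, references to \cite{Gol} are to its arXiv version.

We use the Cauchy--Binet formula as in \cite{Gol}, where the argument is attributed to Ishikawa and Wakayama. The treatment of generalised Schur functions as Pl\"ucker coordinates is that of \cite{HL}. For $f_k=x^k$ our identities reduce to known ones.

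\section{Ninth variation characters}

This section fixes a notation common to the types C, B, D and introduces the universal characters.

\subsection{Characters of rank $n$}
Let $K$ be a field of characteristic zero and let $n\ge1$. Put $z_i=x_i+\xb_i$ and $\V(y_1,\dots,y_r)=\prod_{i<j}(y_i-y_j)$. For $f\in K((x^{-1}))$ and $\psi\in K((u))$, let $\langle f,\psi\rangle$ be the constant term of $f(u^{-1})\psi(u)$. We allow $\psi$ to have coefficients in any commutative $K$-algebra. Note that $\langle x^{-r}f,\psi\rangle=\langle f,u^r\psi\rangle$, and that $\langle f,1/(1-yu)\rangle=f(y)$ if $f$ is a polynomial. The \emph{order} of $\psi$ is its lowest exponent.

A sequence $\F=(f_k)_{k\ge0}$ is \emph{admissible} if $f_k$ is a monic polynomial of degree $k$. Its \emph{dual} consists of the series $\widehat f_k\in u^k+u^{k+1}K[[u]]$ with $\langle f_a,\widehat f_b\rangle=\delta_{ab}$. Equivalently, $\sum_kf_k(x)\widehat f_k(u)=1/(1-xu)$.

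Let $\chi$ be one of $\ssp,\sso,\oo$, corresponding to the types C, B, D. Put $\ff_0=1$, and for $k>0$ let $\ff_k(x)$ be, respectively,
\[
\frac{xf_k(x)-\xb f_k(\xb)}{x-\xb},\qquad
\frac{x^{1/2}f_k(x)-\xb^{1/2}f_k(\xb)}{x^{1/2}-\xb^{1/2}},\qquad
f_k(x)+f_k(\xb).
\]
The characters of \cite[Section 2]{Gol} are
\[
\chi^\F_\lambda=\chi^\F_\lambda(x_1,\dots,x_n)=\frac{\det[\ff_{\lambda_j+n-j}(x_i)]_{i,j=1}^n}{\V(z_1,\dots,z_n)},\qquad \ell(\lambda)\le n.
\]
Each $\ff_k$ is a monic polynomial of degree $k$ in $x+\xb$. Hence the $\chi^\F_\lambda$ form a basis of the symmetric polynomials in $z_1,\dots,z_n$.

To each type we attach a polynomial $w$, a sign $\varepsilon$, a reflection $a\mapsto a^*$ of $\Z$, and Laurent polynomials $\psi_1,\psi_2,\dots$:
\[
\begin{array}{c|c|c|c|l}
\chi & w(u) & \varepsilon & a^* & \psi_j(u)\\ \hline
\ssp & 1 & 1 & -2-a & u^{-j}+u^{j-2}\ \ (j\ge2),\quad \psi_1=u^{-1}\\
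\sso & 1+u & 1 & -1-a & u^{-j}+u^{j-1}\\
\oo & 1-u^2 & -1 & -a & u^{-j}-u^{j}
\end{array}
\]
In each case
\begin{equation}\label{eq:psi}
\psi_j(u)=u^{-1}w(u)\,Q_{j-1}(u+u^{-1}),\qquad Q_{j-1}\text{ monic of degree }j-1.
\end{equation}
Thus the $\psi_j$ form a basis of $W=u^{-1}w(u)K[u+u^{-1}]$. This space is also spanned by the $u^a+\varepsilon u^{a^*}$, $a\in\Z$. Since $\psi_j$ has order $-j$, we have $K((u))=W\oplus K[[u]]$.

Define an admissible sequence $\F^\sharp=(f_k^\sharp)$ as follows. In types C and B let $\F^\sharp=\F$. In type D let $f^\sharp_0=1$ and $f_k^\sharp=f_k+f_k(0)$ for $k>0$. The map $\F\mapsto\F^\sharp$ is a bijection.

\begin{lemma}\label{lem:kernel}
For all $k\ge0$,
\[
\ff_k(y)=\Bigl\langle f_k^\sharp,\ \frac{w(u)}{(1-yu)(1-\overline yu)}\Bigr\rangle .
\]
In type D, the dual of $\F^\sharp$ is given by $\widehat f^\sharp_0=2\widehat f_0-1$ and $\widehat f^\sharp_k=\widehat f_k$ for $k>0$.
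\end{lemma}

\begin{proof}
Let $E_y=1/(1-yu)$. In the three types the fraction equals
\[
\frac{yE_y-\overline yE_{\overline y}}{y-\overline y},\qquad
\frac{y^{1/2}E_y-\overline y^{1/2}E_{\overline y}}{y^{1/2}-\overline y^{1/2}},\qquad
E_y+E_{\overline y}-1 .
\]
This settles types C and B. In type D the pairing is $f_k^\sharp(y)+f_k^\sharp(\overline y)-f_k^\sharp(0)=\ff_k(y)$.

For $b>0$ we have $\widehat f_b(0)=0$, so $\langle f_a^\sharp,\widehat f_b\rangle=\delta_{ab}$. Further, $\langle1,2\widehat f_0-1\rangle=1$, and $\langle f_a^\sharp,2\widehat f_0-1\rangle=2f_a(0)-2f_a(0)=0$ for $a>0$.
\end{proof}

\subsection{Complete sequences}

\begin{definition}
A sequence $\G=(g_k)_{k\in\Z}$ is \emph{complete} if $g_k\in x^k+x^{k-1}K[[x^{-1}]]$ for all $k$. Its \emph{dual} consists of the series $\widehat g_k\in u^k+u^{k+1}K[[u]]$ with $\langle g_a,\widehat g_b\rangle=\delta_{ab}$.
\end{definition}

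The coefficients of the two sequences form mutually inverse unitriangular matrices. So either sequence can be chosen freely and determines the other. Every Laurent series in $u$ has the expansion
\begin{equation}\label{eq:expand}
\psi=\sum_k\langle g_k,\psi\rangle\,\widehat g_k .
\end{equation}
For $r\in\Z$, the \emph{shift} $T^r\G$ is the complete sequence $(x^{-r}g_{k+r})_{k}$. Its dual is $(u^{-r}\widehat g_{k+r})_k$.

We call $\G$ an \emph{extension} of $\F$ if $\widehat g_k=\widehat f^\sharp_k$ for all $k\ge0$. Equivalently, $f_k^\sharp$ is the polynomial part of $g_k$ for all $k\ge0$. An extension is specified by a free choice of $\widehat g_{-1},\widehat g_{-2},\dots$. In each type, every complete sequence extends exactly one admissible sequence.

\begin{example}\label{ex:factorial}
Let $c=(c_k)_{k\in\Z}$ and $(\tau^rc)_k=c_{k+r}$. Put $(x|c)^{-k}=1/\bigl((x-c_{-1})\dotsm(x-c_{-k})\bigr)$ for $k>0$, expanded in powers of $x^{-1}$. Then $\CC=((x|c)^k)_{k\in\Z}$ is complete, and its dual is $\widehat g_k=u^{-1}/(u^{-1}|c)^{k+1}$. Indeed, the coefficient of $x^{-1}$ in $(x|c)^a/(x|c)^{b+1}$ is $\delta_{ab}$.
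\end{example}

\subsection{Universal characters}
Let $\Lambda$ be the ring of symmetric functions over $K$, and let $H(u)=\sum_{r\ge0}h_ru^r$.

\begin{definition}
For a complete sequence $\G$ and an arbitrary partition $\lambda$, the \emph{universal ninth variation character} is
\[
\X^\G_\lambda=\det\bigl[\langle g_{\lambda_i-i},\,\psi_jH\rangle\bigr]_{i,j=1}^N\in\Lambda,\qquad N\ge\ell(\lambda).
\]
We write $\mathrm{SP}$, $\mathrm{SO}$ or $\mathrm O$ for $\X$ when the type matters.
\end{definition}

If $N>\ell(\lambda)$, the last row is $(0,\dots,0,1)$, so the choice of $N$ is immaterial. For $g_k=x^k$, the functions $\mathrm{SP}^\G_\lambda$ and $\mathrm O^\G_\lambda$ are those of \cite{KT}.

\section{Modification rules}

Here we compute the images of the universal characters under the homomorphism
\[
\pi_n\colon H(u)\longmapsto\prod_{i=1}^n\frac1{(1-x_iu)(1-\xb_iu)} .
\]
We write $l_i=\lambda_i+n-i$ for $i\ge1$, and put $\ff_k=0$ for $k<0$.

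\subsection{Specialisation}

\begin{proposition}\label{prop:spec}
Let $\G$ be an extension of $\F$ and let $N\ge\max(n,\ell(\lambda))$. Then
\begin{equation}\label{eq:spec}
\pi_n\bigl(\X_\lambda^{T^n\G}\bigr)=
\frac{\det\bigl[\ff_{l_i}(x_1),\dots,\ff_{l_i}(x_n),\ \langle g_{l_i},\psi_1\rangle,\dots,\langle g_{l_i},\psi_{N-n}\rangle\bigr]_{i=1}^N}{\V(z_1,\dots,z_n)} .
\end{equation}
In particular, $\pi_n(\X_\lambda^{T^n\G})=\chi_\lambda^\F$ whenever $\ell(\lambda)\le n$.
\end{proposition}

\begin{proof}
Put $z=u+u^{-1}$ and $P(z)=\prod_{k=1}^n(z-z_k)$. Since $(1-x_ku)(1-\xb_ku)=u(z-z_k)$, we have $u^n\pi_n(H)=1/P(z)$. By \eqref{eq:psi}, the left-hand side of \eqref{eq:spec} is the determinant with entries
\[
\bigl\langle g_{l_i},\ u^{-1}w(u)\,Q_{j-1}(z)/P(z)\bigr\rangle .
\]
Column operations allow us to replace $Q_{j-1}$ by any monic polynomial of the same degree. For $j>n$ take $PQ_{j-n-1}$. The entry becomes $\langle g_{l_i},\psi_{j-n}\rangle$.

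For $j\le n$ take $z^{j-1}$, and use
\[
\frac{u^{-1}w(u)z^{j-1}}{P(z)}=\sum_{k=1}^n\frac{z_k^{j-1}}{P'(z_k)}\cdot\frac{w(u)}{(1-x_ku)(1-\xb_ku)} .
\]
This is a power series in $u$, so only the polynomial part of $g_{l_i}$ contributes. By Lemma~\ref{lem:kernel} the entry is $\sum_k\ff_{l_i}(x_k)z_k^{j-1}/P'(z_k)$. It remains to note that
\[
\det\bigl[z_k^{j-1}/P'(z_k)\bigr]_{k,j=1}^n=1/\V(z_1,\dots,z_n).\qedhere
\]
\end{proof}

\subsection{The general rule}
Since $K((u))=W\oplus K[[u]]$, there are unique scalars $M_{bj}$, with $b\ge0$ and $j\ge1$, such that
\begin{equation}\label{eq:M}
\psi'_j:=\widehat g_{-j}+\sum_{b\ge0}M_{bj}\,\widehat g_b\in W .
\end{equation}
We call $M$ the \emph{modification matrix} of $\G$. For a given $\F$ every matrix $M$ occurs: take
\begin{equation}\label{eq:ext}
\widehat g_{-j}=\psi_j-\sum_{b\ge0}M_{bj}\widehat f^\sharp_b .
\end{equation}

Given $\lambda$, let $L$ be the set of nonnegative $l_i$, and let $J$ be the set of $j\ge1$ such that $-j$ is not among the $l_i$. Then $|L|=n+|J|$, and every pair of finite sets $L\subset\Z_{\ge0}$, $J\subset\Z_{\ge1}$ with this property comes from a partition. The set $J$ is empty if $\ell(\lambda)\le n$, and otherwise $\max J=\ell(\lambda)-n$.

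For $B\subset L$ with $|B|=|J|$, let $\nu(B)$ be the partition $\nu$ with $\{\nu_i+n-i\}_{i=1}^n=L\setminus B$. Put
\[
\iota(B)=\sum_{i>|L|}\lambda_i+\#\{(b,l)\in B\times(L\setminus B):b>l\}.
\]

\begin{theorem}\label{thm:mod}
For every extension $\G$ of $\F$ and every partition $\lambda$,
\[
\pi_n\bigl(\X_\lambda^{T^n\G}\bigr)=\sum_{B\subset L,\ |B|=|J|}(-1)^{\iota(B)}\det[M_{bj}]_{b\in B,\,j\in J}\ \chi^\F_{\nu(B)},
\]
where $B$ is listed in decreasing order and $J$ in increasing order.
\end{theorem}

\begin{proof}
The element $\psi'_j\in W$ has lowest term $u^{-j}$, so $\psi'_j-\psi_j$ is a combination of $\psi_1,\dots,\psi_{j-1}$. We may therefore replace each $\psi_j$ by $\psi_j'$ in \eqref{eq:spec}. Now $\langle g_l,\psi'_j\rangle$ equals $M_{lj}$ for $l\ge0$ and $\delta_{l,-j}$ for $l<0$.

A row with $l_i<0$ has a single nonzero entry, a $1$ in column $n-l_i=i-\lambda_i$. Deleting these rows and columns produces the sign $(-1)^{\sum_{i>|L|}\lambda_i}$. What is left has rows indexed by $l\in L$, with entries $\ff_l(x_1),\dots,\ff_l(x_n)$ followed by $M_{lj}$, $j\in J$. Laplace expansion along the last $|J|$ columns gives the formula.
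\end{proof}

For $g_k=x^k$ we have $\psi_j'=\psi_j$, and the modification matrix is
\[
M^0_{bj}=\varepsilon\,\delta_{b,(-j)^*}.
\]
At most one term then survives, namely that with $B=\{(-j)^*:j\in J\}$. So the classical universal character specialises to $\sigma_n(\lambda)\chi_{\nu_n(\lambda)}$, with $\sigma_n(\lambda)\in\{0,\pm1\}$. This is the rule of \cite{King,KT}, and it defines $\sigma_n$ and $\nu_n$. (If $\sigma_n(\lambda)=0$, put $\nu_n(\lambda)=\varnothing$.) We say that a family $\X_\lambda$ \emph{obeys King's rule in rank $n$} if $\pi_n(\X_\lambda)=\sigma_n(\lambda)\,\pi_n(\X_{\nu_n(\lambda)})$ for all $\lambda$.

\begin{corollary}\label{cor:mod}
Let $\G$ be a complete sequence and let $m\ge n$.
\begin{enumerate}
\item We have $\pi_n(\X^{T^n\G}_\lambda)=0$ for all $\lambda$ with $n<\ell(\lambda)\le m$ if and only if $\widehat g_{-j}\in W$ for $1\le j\le m-n$.
\item The family $\X^{T^n\G}_\lambda$ obeys King's rule in rank $n$ if and only if $M=M^0$, that is, if and only if $\widehat g_a+\varepsilon\widehat g_{a^*}\in W$ for all $a\in\Z$.
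\end{enumerate}
\end{corollary}

\begin{proof}
The condition in (1) says that the first $m-n$ columns of $M$ vanish. So in both parts sufficiency follows from Theorem~\ref{thm:mod}.

For necessity, take $J=\{j\}$ and any $L\ni b$ of size $n+1$. The characters $\chi^\F_\nu$ are linearly independent, so $\pi_n(\X_\lambda^{T^n\G})$ determines $M_{bj}$. This forces $M_{bj}=0$ for $j\le m-n$ in (1), and $M_{bj}=M^0_{bj}$ in (2). The two conditions in (2) are equivalent by \eqref{eq:M}.
\end{proof}

\subsection{Dependence on the rank}
The factorial characters have a lift that serves all ranks at once.

\begin{example}\label{ex:double}
Let $\CC$ be as in Example~\ref{ex:factorial}, and define
\[
\rho_n\colon H(u)\longmapsto\prod_{i=1}^n\frac{1-c_{-i}u}{(1-x_iu)(1-\xb_iu)} .
\]
For $\ell(\lambda)\le n$, the image $\rho_n(\X^\CC_\lambda)$ is the Foley--King character $\chi_\lambda(x_1,\dots,x_n|\tau^{-n}c)$. In type D we assume here that $\ell(\lambda)<n$ or $c_{-n}=0$.

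To see this, note that $(x|c)^{k-n}\prod_{i=1}^n(1-c_{-i}\xb)=x^{-n}(x|\tau^{-n}c)^k$ for all $k$. Hence $\rho_n(\X_\lambda^\CC)=\pi_n(\X_\lambda^{T^n\G})$ with $g_k=(x|\tau^{-n}c)^k$, and Proposition~\ref{prop:spec} applies. In type D the operation $\sharp$ changes the $\ff_k$, $k>0$, by constants. These vanish if $c_{-n}=0$, and they do not affect the determinant if $\lambda_n=0$.
\end{example}

King's rule, on the other hand, is rigid.

\begin{theorem}\label{thm:rigid}
Let $\G$ be complete. If the family $\X^{T^n\G}_\lambda$ obeys King's rule in both ranks $n$ and $n+1$, then $g_k=x^k$ for all $k\in\Z$.
\end{theorem}

\begin{proof}
Put $d_a=\widehat g_a-u^a$, a series of order greater than $a$. Apply Corollary~\ref{cor:mod}(2) to $\G$ in rank $n$ and to $T^{-1}\G$ in rank $n+1$. Subtracting the same relations for monomials, we get
\[
\alpha_a:=d_a+\varepsilon d_{a^*}\in W,\qquad \beta_a:=d_{a-2}+\varepsilon d_{a^*}\in u^{-1}W\qquad(a\in\Z).
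\]
The exponents occurring in an element of $W$ form a finite set invariant under $b\mapsto b^*$. For $u^{-1}W$ the set is invariant under $b\mapsto b^*-2$. In particular $W\cap u^{-1}W=0$.

Let $a\ge0$, so that $a^*\le a$. The order of $\alpha_a$ exceeds $a^*$, so its degree is less than $a$. The order of $\beta_a$ exceeds $\min(a-2,a^*)$, so its degree is less than $\max(a-2,a^*)\le a$. Since $d_a-d_{a-2}$ has order greater than $a-2$, we obtain
\[
d_a-d_{a-2}=\alpha_a-\beta_a=\gamma_au^{a-1},\qquad\gamma_a\in K .
\]

In types B and D all elements of $W$ vanish at $u=-1$, so $\gamma_a=0$. Then for $a\ge-2$ the series $d_a=d_{a+2}=\dotsb$ has arbitrarily large order, and hence is zero.

In type C we have $2d_{-1}=\alpha_{-1}$. Its exponents exceed $-1$ and are symmetric about $-1$, so $d_{-1}=0$. In the same way $2d_{-2}=\beta_0$ gives $d_{-2}=0$. If $a\ge0$ and $d_{a-2}=0$, then $d_a=\gamma_au^{a-1}$ has order greater than $a$, so $d_a=0$.

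Thus $d_a=0$ for $a\ge-2$ in every type. For $a\ge0$ it follows that $\varepsilon d_{a^*}=\alpha_a=\beta_a\in W\cap u^{-1}W=0$. This covers the remaining indices.
\end{proof}

\section{Littlewood identities}

We first prove an identity with coefficients in $\Lambda$, then specialise it in types C, B, D, and finally treat type A.

\subsection{The universal identity}
For a complete sequence $\G$ and $\ell(\lambda)\le m$, define the \emph{dual Schur function}
\[
\widehat S^\G_\lambda(u_1,\dots,u_m)=\frac{\det[u_i^m\,\widehat g_{\lambda_j-j}(u_i)]_{i,j=1}^m}{\V(u_1,\dots,u_m)},
\]
and put $\widehat S^\G_\lambda=0$ if $\ell(\lambda)>m$. This is a symmetric power series whose term of lowest degree is $s_\lambda$. At $u_m=0$ the last row of the matrix becomes $(0,\dots,0,\delta_{\lambda_m,0})$. Hence $\widehat S^\G_\lambda(u_1,\dots,u_{m-1},0)=\widehat S^\G_\lambda(u_1,\dots,u_{m-1})$, and we may also take $m=\infty$. For $\G=\CC$ these are the dual Schur functions of \cite{Mol}, with $a_i=c_{-i}$.

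\begin{theorem}\label{thm:universal}
For every complete sequence $\G$ and every $m\le\infty$,
\[
\sum_\lambda\X^\G_\lambda\ \widehat S^\G_\lambda(u_1,\dots,u_m)=\prod_{1\le i<j\le m}(1-u_iu_j)\prod_{j=1}^mw(u_j)H(u_j).
\]
\end{theorem}

\begin{proof}
By stability we may assume that $m$ is finite. For $j\le m$, formula \eqref{eq:expand} gives $\psi_jH=\sum_{k\ge-m}\langle g_k,\psi_jH\rangle\widehat g_k$. The sequences $k_1>\dots>k_m\ge-m$ are exactly the sequences $k_i=\lambda_i-i$ with $\ell(\lambda)\le m$. So, by the Cauchy--Binet formula, the left-hand side equals
\[
\frac{\det[u_i^m\psi_j(u_i)H(u_i)]_{i,j=1}^m}{\V(u_1,\dots,u_m)} .
\]
By \eqref{eq:psi}, the numerator is
\[
\prod_iw(u_i)H(u_i)\prod_{i<j}u_iu_j\bigl(u_j+u_j^{-1}-u_i-u_i^{-1}\bigr).
\]
Each factor of the second product equals $(u_i-u_j)(1-u_iu_j)$.
\end{proof}

\subsection{Types C, B, D}
Put
\[
\Pi_{n,m}=\frac{\prod_{1\le i<j\le m}(1-u_iu_j)\,\prod_{j=1}^mw(u_j)}{\prod_{i=1}^n\prod_{j=1}^m(1-x_iu_j)(1-\xb_iu_j)} .
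\]
For $\ell(\lambda)\le n\le m$ define
\begin{equation}\label{eq:dual}
\widehat\chi^\F_\lambda(u_1,\dots,u_m)=\frac{(u_1\dotsm u_m)^{m-n}}{\V(u_1,\dots,u_m)}
\det\bigl[\widehat f^\sharp_{l_1}(u_i),\dots,\widehat f^\sharp_{l_n}(u_i),\ \psi_1(u_i),\dots,\psi_{m-n}(u_i)\bigr]_{i=1}^m .
\end{equation}
For $m<n$, set $u_{m+1}=\dots=u_n=0$ in $\widehat\chi^\F_\lambda(u_1,\dots,u_n)$.

\begin{theorem}\label{thm:main}
Let $\F$ be any admissible sequence, let $\chi\in\{\ssp,\sso,\oo\}$, and let $n\ge1$ and $m\ge0$. Then
\begin{equation}\label{eq:main1}
\sum_{\ell(\lambda)\le n}\chi^\F_\lambda(x_1,\dots,x_n)\,\widehat\chi^\F_\lambda(u_1,\dots,u_m)=\Pi_{n,m}.
\end{equation}
Moreover, if $\G$ is the extension \eqref{eq:ext} of $\F$ with $M=M^0$, then
\begin{equation}\label{eq:main2}
\sum_{\ell(\lambda)\le m}\sigma_n(\lambda)\,\chi^\F_{\nu_n(\lambda)}(x_1,\dots,x_n)\,\widehat S^{T^n\G}_\lambda(u_1,\dots,u_m)=\Pi_{n,m}.
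\end{equation}
\end{theorem}

\begin{proof}
For any extension $\G$ of $\F$, apply $\pi_n$ to Theorem~\ref{thm:universal} for $T^n\G$:
\begin{equation}\label{eq:anyext}
\sum_{\ell(\lambda)\le m}\pi_n\bigl(\X^{T^n\G}_\lambda\bigr)\,\widehat S^{T^n\G}_\lambda(u_1,\dots,u_m)=\Pi_{n,m}.
\end{equation}
First take $\widehat g_{-j}=\psi_j$. By Corollary~\ref{cor:mod}(1), only the terms with $\ell(\lambda)\le n$ survive. For these, $\pi_n(\X_\lambda^{T^n\G})=\chi^\F_\lambda$ by Proposition~\ref{prop:spec}, and $\widehat S^{T^n\G}_\lambda=\widehat\chi^\F_\lambda$ by definition and stability. This gives \eqref{eq:main1}. Taking $M=M^0$ and using Corollary~\ref{cor:mod}(2) gives \eqref{eq:main2}.
\end{proof}

For $m=n$, with $f_k(0)=0$ for $k>0$ in type D, we recover the identities of \cite[Section 4.1]{Gol}. By Lemma~\ref{lem:kernel}, dropping that hypothesis only requires the substitution $\widehat f_0\mapsto2\widehat f_0-1$. For the Foley--King characters this replaces $1/(1-c_0u)$ by $(1+c_0u)/(1-c_0u)$.

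Since the $\chi^\F_\lambda$ are linearly independent, \eqref{eq:main1} determines the $\widehat\chi^\F_\lambda$. Comparison with \eqref{eq:main2} gives
\[
\widehat\chi^\F_\mu=\sum_{\lambda:\ \nu_n(\lambda)=\mu}\sigma_n(\lambda)\,\widehat S^{T^n\G}_\lambda ,
\]
a ninth variation of the alternating formula for the numerators of unitary highest weight characters \cite{EW,SSW}.

We now show that the new ingredients in \eqref{eq:dual} are needed. For $m\ge n$, let $\widehat s^\F_\lambda(u_1,\dots,u_m)$ be given by \eqref{eq:dual} with $\widehat f_k$ in place of $\widehat f^\sharp_k$ and $u^{-j}$ in place of $\psi_j$. For $m=n$ this is the dual Schur function of \cite{Gol}, and for $f_k=x^k$ it is $s_\lambda(u_1,\dots,u_m)$.

\begin{proposition}\label{prop:sharp}
Let $m\ge n$. The identity $\sum_{\ell(\lambda)\le n}\chi^\F_\lambda\,\widehat s^\F_\lambda=\Pi_{n,m}$ holds if and only if $m\le n+1$ in type C, $m=n$ in type B, and $m=n$ and $f_k(0)=0$ for all $k>0$ in type D.
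\end{proposition}

\begin{proof}
Suppose first that $\F^\sharp=\F$, and use \eqref{eq:anyext} with $\widehat g_{-j}=u^{-j}$. The $\widehat S_\lambda^{T^n\G}$ have lowest terms $s_\lambda$. So the identity holds exactly when $\pi_n(\X_\lambda^{T^n\G})=0$ for $n<\ell(\lambda)\le m$. By Corollary~\ref{cor:mod}(1) this means that $u^{-j}\in W$ for $1\le j\le m-n$. The only monomial in $W$ is $u^{-1}$ in type C, and there is none in types B and D.

It remains to exclude type D with some $f_k(0)=\langle f_k,1\rangle\ne0$, $k>0$. In this case $\widehat f_0-1\neq0$; let $r$ be its order. If the identity held, it would hold for $m=n$ by stability, and then $\widehat s^\F_\lambda=\widehat\oo^\F_\lambda$ for all $\lambda$. Choose $l_n=0$ and $l_1>\dots>l_{n-1}>r$. The difference of the two determinants is the alternant of $\widehat f_{l_1},\dots,\widehat f_{l_{n-1}},\widehat f_0-1$. These series have distinct orders, so the alternant is nonzero, a contradiction.
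\end{proof}

\subsection{Type A}
We recall the setting of \cite[Sections 2.4 and 4.3]{Gol}. The admissible sequence $\F$ is supplemented by power series $f_{-k}$ in $\xb$ of order exactly $k$, for $k>0$. For a signature $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\Z^n$,
\[
s^\F_\lambda(x_1,\dots,x_n)=\frac{\det[f_{l_j}(x_i)]_{i,j=1}^n}{\V(x_1,\dots,x_n)} .
\]
Polynomials $\check f_k(v)$ are defined by $\sum_{k\ge0}f_{-k}(x)\check f_k(v)=1/(1-\xb v)$. We have $\check f_0=1$, and $v$ divides $\check f_k$ for $k>0$. Put
\[
\bigl(\alpha_l(u),\beta_l(v)\bigr)=
\begin{cases}
\bigl(\widehat f_l(u),\,0\bigr),& l\ge0,\\
\bigl(0,\,\check f_{-l}(v)/v\bigr),& l<0 .
\end{cases}
\]
Then
\begin{equation}\label{eq:kernelsA}
\sum_{l\in\Z}f_l(x)\alpha_l(u)=\frac1{1-xu},\qquad\sum_{l\in\Z}f_l(x)\beta_l(v)=\frac1{x-v}.
\end{equation}

Let $p,q\ge0$ and $r$ be integers such that $a=p+r-n$ and $b=q-r$ are nonnegative. Put $d=a+b=p+q-n$ and
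\[
D^\F_\lambda(u;v)=\frac{(-1)^{qd+\binom q2}}{\V(u_1,\dots,u_p)\V(v_1,\dots,v_q)}
\det\begin{bmatrix}
u_i^a\,\alpha_{l_k}(u_i)& u_i^{d-s}\\[1ex]
v_j^b\,\beta_{l_k}(v_j)& -v_j^{s-1}
\end{bmatrix}.
\]
The rows are indexed by $1\le i\le p$ and $1\le j\le q$, and the columns by $1\le k\le n$ and $1\le s\le d$. The result is a power series in the $u_i$ and a polynomial in the $v_j$, symmetric in each set.

\begin{theorem}\label{thm:A}
With the sum taken over all signatures $\lambda\in\Z^n$,
\[
\sum_\lambda s^\F_\lambda(x_1,\dots,x_n)\,D^\F_\lambda(u;v)=
\frac{(x_1\dotsm x_n)^{-r}\prod_{i=1}^p\prod_{j=1}^q(1-u_iv_j)}{\prod_{k=1}^n\Bigl(\prod_{i=1}^p(1-x_ku_i)\prod_{j=1}^q(1-\xb_kv_j)\Bigr)} .
\]
\end{theorem}

The sum is formal: a monomial in $u$ bounds $l_1$ from above, and a monomial in $x$ bounds $l_n$ from below. For $a=b=0$ the determinant factorises, and we obtain the type A identity of \cite{Gol}. Both sides can be evaluated at $u_i=0$ or $v_j=0$. Starting from large $p$ and $q$, we therefore get an identity for all $p,q\ge0$ and all $r\in\Z$.

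\begin{proof}
By \eqref{eq:kernelsA} and the Cauchy--Binet formula in the first $n$ columns, the left-hand side equals $(-1)^{qd+\binom q2}\Delta/\bigl(\V(x)\V(u)\V(v)\bigr)$, where
\[
\Delta=\det\begin{bmatrix}
u_i^a/(1-x_ku_i)& u_i^{d-s}\\[1ex]
v_j^b/(x_k-v_j)& -v_j^{s-1}
\end{bmatrix}.
\]
Take variables $t_1,\dots,t_{p+q}$. Expanding the geometric series and using the classical Cauchy identity, we have
\[
\det\Bigl[\frac{t_i^d}{1-x_kt_i}\ \Big|\ t_i^{d-s}\Bigr]=\V(x)\V(t)\sum_{\ell(\mu)\le n}s_\mu(x)s_\mu(t)=\frac{\V(x)\V(t)}{\prod_{i,k}(1-x_kt_i)} .
\]
The difference $(t^a-x^bt^d)/(1-xt)$ is a polynomial in $t$ of degree less than $d$. Hence column operations give the identity of rational functions
\[
\det\Bigl[\frac{t_i^a}{1-x_kt_i}\ \Big|\ t_i^{d-s}\Bigr]=\frac{(x_1\dotsm x_n)^b\,\V(x)\V(t)}{\prod_{i,k}(1-x_kt_i)} .
\]
Substitute $t_i=u_i$ and $t_{p+j}=v_j^{-1}$, and multiply row $p+j$ by $-v_j^{d-1}$. The determinant becomes $\Delta$. On the right we use
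\begin{gather*}
\V(t)=(-1)^{pq+\binom q2}\,\V(u)\V(v)\prod_{i,j}(1-u_iv_j)\prod_jv_j^{1-p-q},\\
\prod_{k,j}\frac1{1-x_k/v_j}=\frac{(-1)^{nq}\prod_jv_j^n}{\prod_{k,j}(x_k-v_j)} .
\end{gather*}
The powers of $v_j$ cancel, and $q(p+n+1)\equiv qd\pmod2$. Therefore
\[
\Delta=(-1)^{qd+\binom q2}\,\V(x)\V(u)\V(v)\,\frac{(x_1\dotsm x_n)^b\prod_{i,j}(1-u_iv_j)}{\prod_{k,i}(1-x_ku_i)\prod_{k,j}(x_k-v_j)} .
\]
Since $b-q=-r$, the theorem follows.
\end{proof}

\section{Jacobi--Trudi identities}

The unflagged identities of \cite[Section 5.2]{Gol} involve shifts of the parameters $c$. They extend to all admissible sequences once the shift is made to act on the polynomials.

Given an admissible $\F$, put $f_k=x^k$ for $k<0$. Let $T^t\F$ be the admissible sequence formed by the polynomial parts of $x^{-t}f_{k+t}$, $k\ge0$. For instance, $T^{-1}\F=(1,xf_0,xf_1,\dots)$. Let $h^\F_r(y_1,\dots,y_N)=s^\F_{(r,0,\dots,0)}(y_1,\dots,y_N)$ for $r\ge0$, and $h^\F_r=0$ for $r<0$.

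\begin{theorem}\label{thm:JT}
For every admissible sequence $\F$ and $\ell(\lambda)\le n$,
\begin{align*}
\ssp^\F_\lambda&=\tfrac12\det\Bigl[h^{T^{1-n-j}\F}_{\lambda_i-i+j}(x,\xb)+h^{T^{-1-n+j}\F}_{\lambda_i-i-j+2}(x,\xb)\Bigr]_{i,j=1}^n,\\
\sso^\F_\lambda&=\det\Bigl[h^{T^{-n-j}\F}_{\lambda_i-i+j}(x,\xb,1)-h^{T^{-n+j}\F}_{\lambda_i-i-j}(x,\xb,1)\Bigr]_{i,j=1}^n,\\
\oo^\F_\lambda&=\det\Bigl[h^{T^{1-n-j}\F^\sharp}_{\lambda_i-i+j}(x,\xb)-h^{T^{1-n+j}\F^\sharp}_{\lambda_i-i-j}(x,\xb)\Bigr]_{i,j=1}^n .
\end{align*}
\end{theorem}

\begin{proof}
In the alternant defining $h^\F_r(y_1,\dots,y_N)$, column operations replace $f_0,\dots,f_{N-2}$ by monomials. Thus $h^\F_r$ is the image of $f_{r+N-1}$ under the linear map $x^k\mapsto h_{k-N+1}(y)$. It follows that for all $r,t\in\Z$,
\[
h^{T^t\F}_r(y_1,\dots,y_N)=\Bigl\langle f_{r+N+t-1},\ \frac{u^{N+t-1}}{\prod_i(1-y_iu)}\Bigr\rangle .
\]
For $r<0$ both sides vanish. Hence the $(i,j)$ entries of the three matrices are the pairings of $f^\sharp_{l_i}$ with $u^n\pi_n(H)$ multiplied by, respectively,
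\[
u^{-j}+u^{j-2},\qquad\frac{u^{-j}-u^j}{1-u},\qquad u^{-j}-u^j .
\]
In types C and D these are the $\psi_j$, apart from a factor $2$ in the first column in type C. In type B they have the form \eqref{eq:psi}, so column operations turn them into the $\psi_j$. In each case the right-hand side is $\pi_n(\X_\lambda^{T^n\G})$ for an extension $\G$ of $\F$, and Proposition~\ref{prop:spec} applies.
\end{proof}

\begin{example}
Let $f_k=(x|c)^k$ with $c_k=0$ for $k<0$. For $t\le0$, the sequence $T^t\F$ consists of the factorial powers for $\tau^tc$. If $c_0=0$, this also holds for $t=1$, and $\F^\sharp=\F$. We thus recover the three identities of \cite{Gol}. The type D formula now covers $c_0\neq0$ as well.
\end{example}

\section{N\"agelsbach--Kostka identities and duality}

In this last section we work with Macdonald's original ninth variation and then return to the universal characters.

\subsection{Macdonald's ninth variation}
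Let $\mathcal R$ be the polynomial ring in the indeterminates $\varphi^s\hh_r$, with $r\ge1$ and $s\in\Z$. Here $\varphi$ is the automorphism that raises $s$ by one, $\hh_0=1$, and $\hh_r=0$ for $r<0$. Put $\ee_r=\det[\varphi^{1-j}\hh_{1-i+j}]_{i,j=1}^r$ for $r\ge0$, and $\ee_r=0$ for $r<0$.

We use two facts from \cite[9th variation]{Mac}, both recalled in \cite[Section 6]{Gol}. First, the lower unitriangular matrix $A=[\varphi^{b+1}\hh_{a-b}]_{a,b\in\Z}$ has the inverse
\begin{equation}\label{eq:inverse}
(A^{-1})_{ab}=(-1)^{a-b}\varphi^a\ee_{a-b}.
\end{equation}
Second, $\omega\colon\varphi^s\hh_r\mapsto\varphi^{-s}\ee_r$ is an involution of $\mathcal R$. Following \cite{Gol}, define
\begin{align*}
\mathsf{sp}_\lambda&=\tfrac12\det\bigl[\varphi^{1-j}\hh_{\lambda_i-i+j}+\varphi^{j-1}\hh_{\lambda_i-i-j+2}\bigr],\\
\mathsf o_\lambda&=\det\bigl[\varphi^{1-j}\hh_{\lambda_i-i+j}-\varphi^{1+j}\hh_{\lambda_i-i-j}\bigr],
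\end{align*}
with determinants of any order $N\ge\max(1,\ell(\lambda))$.

\begin{theorem}\label{thm:NK}
We have $\omega(\mathsf{sp}_\lambda)=\mathsf o_{\lambda'}$. For $m\ge\max(1,\lambda_1)$,
\begin{align*}
\mathsf{sp}_\lambda&=\det\bigl[\varphi^{j-1}\ee_{\lambda'_i-i+j}-\varphi^{-1-j}\ee_{\lambda'_i-i-j}\bigr]_{i,j=1}^m,\\
\mathsf o_\lambda&=\tfrac12\det\bigl[\varphi^{j-1}\ee_{\lambda'_i-i+j}+\varphi^{1-j}\ee_{\lambda'_i-i-j+2}\bigr]_{i,j=1}^m .
\end{align*}
\end{theorem}

\begin{proof}
We use the folding argument of \cite[Lemma A.43]{FH}, as does \cite{Gol}. Let $R$ be the matrix with $R_{j-2,-j}=1$ for $j\ge2$ and all other entries zero. Put $C=A(1+R)$. Then $C$ is lower unitriangular and $\mathsf{sp}_\lambda=\det[C_{\lambda_i-i,-j}]_{i,j=1}^N$. Since $R^2=0$, we have $C^{-1}=(1-R)A^{-1}$.

In the interval $[-N,m-1]$, the complement of $\{\lambda_i-i\}_{i\le N}$ is $\{i-1-\lambda'_i\}_{i\le m}$. Jacobi's theorem on complementary minors gives
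\[
\mathsf{sp}_\lambda=(-1)^{|\lambda|}\det\bigl[(C^{-1})_{j-1,\,i-1-\lambda_i'}\bigr]_{i,j=1}^m .
\]
By \eqref{eq:inverse}, the entry here is
\[
(A^{-1})_{j-1,\,i-1-\lambda'_i}-(A^{-1})_{-1-j,\,i-1-\lambda'_i}
=(-1)^{\lambda'_i-i+j}\bigl(\varphi^{j-1}\ee_{\lambda'_i-i+j}-\varphi^{-1-j}\ee_{\lambda'_i-i-j}\bigr).
\]
The signs cancel, which proves the formula for $\mathsf{sp}_\lambda$. That formula says precisely that $\mathsf{sp}_\lambda=\omega(\mathsf o_{\lambda'})$. As $\omega$ is an involution, we get $\omega(\mathsf{sp}_\lambda)=\mathsf o_{\lambda'}$. Applied to $\lambda'$, this is the formula for $\mathsf o_\lambda$.
\end{proof}

\begin{remark}
In \cite{Gol} the symplectic formula has $\varphi^{j-1}$ in both terms. For $\lambda=(1^3)$ it gives $\ee_3-\hh_1$, whereas expanding the definition gives $\ee_3-\varphi^{-2}\hh_1$. The orthogonal formula there has its shifts indexed by $i$ instead of $j$, and it fails for $\lambda=(2)$. This accounts for the apparent loss of duality.
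\end{remark}

\subsection{Duality for the universal characters}
Let $\omega_\Lambda$ be the standard involution of $\Lambda$. Define the \emph{conjugate} of a complete sequence $\G$ to be the complete sequence $\G'$ with
\[
g'_k(x)=(-1)^{k+1}x^{-1}\,\widehat g_{-1-k}(-x^{-1}).
\]

\begin{corollary}
For every complete sequence $\G$ we have $\omega_\Lambda(\mathrm{SP}^\G_\lambda)=\mathrm O^{\G'}_{\lambda'}$.
\end{corollary}

\begin{proof}
Define $\ev_\G\colon\mathcal R\to\Lambda$ by $A_{ab}\mapsto\langle g_a,u^bH\rangle$. It sends $\mathsf{sp}_\lambda$ to $\mathrm{SP}^\G_\lambda$ and $\mathsf o_\lambda$ to $\mathrm O^\G_\lambda$. The inverse of the matrix $\ev_\G(A)$ has entries $[u^a](\widehat g_b/H)$, where $[u^a]$ denotes the coefficient of $u^a$. Using \eqref{eq:inverse} and $\omega_\Lambda(1/H(u))=H(-u)$, we find
\[
\omega_\Lambda\ev_\G(\varphi^a\ee_{a-b})=(-1)^b[u^a]\,\widehat g_b(-u)H(u)=\langle g'_{-1-b},u^{-1-a}H\rangle=\ev_{\G'}(\varphi^{-a}\hh_{a-b}).
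\]
The elements $\varphi^a\ee_r$ generate $\mathcal R$, so $\omega_\Lambda\circ\ev_\G=\ev_{\G'}\circ\omega$. Now apply Theorem~\ref{thm:NK}.
\end{proof}

\begin{example}
By Example~\ref{ex:factorial}, the conjugate of $\CC$ consists of the factorial powers for $c'_k=-c_{-1-k}$. So $\omega_\Lambda$ exchanges the symplectic and orthogonal lifts of Example~\ref{ex:double}, with $\lambda$ replaced by $\lambda'$ and $c$ by $c'$.
\end{example}

\end{document}
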